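\documentclass[12pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Isomout}{Isomout}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\corad}{corad}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Flasque resolutions by a fibre product]{Flasque resolutions of reductive \\
group schemes by a fibre product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gille. A reductive group scheme $G$
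over a connected scheme has a flasque resolution exactly when it is linear,
and the two tori of the resolution can be chosen split by any Galois cover
which splits Borovoi's fundamental group $\pi_1(G)$. The resolution is
obtained from the central extension defining $\pi_1(G)$ by one fibre product
and one quotient.
\end{abstract}

\maketitle

\section{Introduction}

A flasque resolution of a reductive group $G$ over a field is a central
extension
$$
1 \to F \to \widetilde G \to G \to 1
$$
in which the torus $F$ is flasque, the derived group $D\widetilde G$ is simply
connected and the torus $Q=\widetilde G/D\widetilde G$ is quasi-trivial.
Colliot-Th\'el\`ene proved that such resolutions exist. He raised the question
of choosing $F$ and $Q$ split by the splitting field of the algebraic
fundamental group $\pi_1(G)$ \cite[Remarque 6.4.1]{CT}. Existence was extended
by Gonz\'alez-Avil\'es to connected, locally noetherian, geometrically
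unibranch bases \cite[Proposition 3.2]{Go}, and by Zhao to group schemes with
isotrivial radical \cite[Appendix]{Ce}.

Gille recently answered the question over every connected scheme, and showed
that a flasque resolution exists if and only if $G$ is linear
\cite[Theorem 3.4]{Gi26}. He builds a new root datum, realizes it by a pinned
Chevalley group mapping to the Chevalley form $G_0$ of $G$, and makes this map
equivariant under a suitable subgroup of $\Aut(G_0)$. He then reduces the torsor
$\Isom(G_0,G)$ to that subgroup and twists. His introduction also reports a
sketch of proof over fields in work in progress of Colliot-Th\'el\`ene, which we
have not seen.

This note proves Gille's theorem (Theorem \ref{thm_connected} below) without any
of these steps. Borovoi and Gonz\'alez-Avil\'es \cite{BG} define $\pi_1(G)$ as a
quotient $R_*/T_*$ of cocharacter lattices, where $G=H/T$ with $T$ a central
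torus, $DH$ is simply connected and $R=H/DH$. Given any torus $Q$ and any
surjection $Q_* \to \pi_1(G)$, we put
$$
\widetilde G=(H \times_R X)/T, \qquad \text{where } \
X_*=R_* \times_{\pi_1(G)} Q_* .
$$
This group is an extension of $G$ by a torus and also an extension of $Q$ by $DH$
(Proposition \ref{prop_main}). The auxiliary tori $T$, $R$, $X$ appear in
neither extension, so there is no need to control the covers which split them.
The same formula gives a flasque resolution of a linear $G$ over any base
(Theorem \ref{thm_general}). This recovers the quasi-compact quasi-separated
case \cite[Theorem 3.6]{Gi26} without noetherian approximation.

The two operations are not new. The lattice $X_*$ is the one of Schanuel's lemma,
and Gille forms the analogous fibre product for a maximal torus of $G_0$
\cite[(3.1)]{Gi26}. The formula for $\widetilde G$ is an instance of Noohi's
composition of butterflies \cite{N}, \cite[\S 5.1]{AN}. Zhao also compares central
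extensions of $G$ by $\GG_m$ with extensions of $\pi_1(G)$ by $\ZZ$
\cite[\S 2.3]{Z}. We use no result from these four papers. As in \cite{Gi26},
linearity enters through an earlier published criterion, recalled as Theorem
\ref{thm_linear}. The answer to Colliot-Th\'el\`ene's question does not depend
on it.

\bigskip

\noindent{\bf Conventions and notation.}
The base scheme $S$ is non-empty, and sequences of group schemes are exact as
fppf sheaves. For a reductive $S$-group scheme $G$ we write $\rad(G)$ for the
radical torus, $DG$ for the derived group, $G^{sc}$ for the simply connected
cover of $DG$, and $\corad(G)=G/DG$ \cite[Exp.\ XXII]{SGA3}. We call $G$
\emph{linear} when it has a monomorphism of $S$-groups to $\GL(\mathcal E)$ for
some vector bundle $\mathcal E$ on $S$.

Galois covers of a connected scheme are finite, \'etale and connected. Allowing
disconnected ones would change nothing, since their components are mutually
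isomorphic Galois covers.

\section{Twisted constant groups and fundamental groups}

\subsection{Twisted constant groups}
An \emph{$S$-module} is an \'etale sheaf of abelian groups on $S$ which is locally
constant with finitely generated stalks. These form an abelian category. An
$S$-module is \emph{finite} (resp.\ a \emph{lattice}) if its stalks are finite
(resp.\ torsion-free), and \emph{split} if it is constant. The cocharacter functor
$T \mapsto T_*$ is an equivalence from $S$-tori to lattices
\cite[Exp.\ X, Corollaire 5.9]{SGA3}. A short exact sequence of lattices is
locally split, so it gives a short exact sequence of tori.

If $\Gamma$ is a finite group and $S' \to S$ is a $\Gamma$-torsor, the
\emph{twist} $A \mapsto (S' \times A)/\Gamma$ is an exact functor from finitely
generated $\Gamma$-modules to $S$-modules split by $S'$. When $S$ is connected, an
$S$-module is \emph{isotrivial} if some finite \'etale cover, or equivalently some
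Galois cover, splits it.

\begin{lemma}\label{lem_iso}
(1) For a submodule $M$ of a constant $S$-module $A_S$, the subgroup
$M_{\bar s}$ of $A$ is a locally constant function of $s \in S$.

\smallskip

\noindent (2) Suppose that $S$ is connected. Finite $S$-modules are isotrivial.
Finite products, submodules and quotients of isotrivial $S$-modules are
isotrivial.
\end{lemma}

\begin{proof}
(1) \'Etale locally, $M$ is generated by finitely many sections of $A_S$, and these
are locally constant functions.

\smallskip

\noindent (2) A finite $S$-module is a finite \'etale $S$-scheme, and finitely many
such schemes are split by a common Galois cover. This settles finite modules and
products. Over a connected scheme, (1) shows that submodules of a constant module
are constant, hence so are its quotients.
\end{proof}

\subsection{Fundamental groups}
Let $G$ be a reductive $S$-group scheme and put $C=\rad(G)$. We recall the
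definition of $\pi_1(G)$ from \cite[Definition 2.11]{BG}. A \emph{$t$-resolution}
of $G$ is a central extension
\begin{equation}\label{eq_t}
1 \to T \to H \to G \to 1
\end{equation}
with $T$ a torus, $H$ reductive and $DH$ simply connected. Put $R=\corad(H)$. The
composite $T \to H \to R$ has finite kernel, and the $S$-module $\pi_1(G)$ is
defined by the exact sequence
\begin{equation}\label{eq_pi}
0 \to T_* \to R_* \to \pi_1(G) \to 0 .
\end{equation}
Up to canonical isomorphism it does not depend on \eqref{eq_t}. It is functorial
in $G$ \cite[\S 3]{BG} and commutes with base change.

Here is the standard $t$-resolution \cite[Proposition 2.2]{BG}. The kernel $\mu$
of the central isogeny $G^{sc} \times C \to G$ is finite of multiplicative type.
Embed it in any torus $T$, for instance the Weil restriction of $\GG_m$ along the
finite \'etale $S$-scheme $\widehat\mu$ of its characters. Then take
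$H=(G^{sc} \times C \times T)/\mu$, for which $DH=G^{sc}$ and
$R=(C \times T)/\mu$.

\begin{lemma}\label{lem_radical}
The lattice $C_*$ embeds in $\pi_1(G)$ with finite quotient $\Phi$. If an integer
$n \geq 1$ kills $\Phi$, then $\pi_1(G)$ embeds in $C_* \times \Phi$.
\end{lemma}

\begin{proof}
In the standard $t$-resolution, $C \times T \to R$ is an isogeny. Hence
$C_* \oplus T_* \to R_*$ is injective with finite cokernel, and we divide by
$T_*$. The second embedding is $x \mapsto (nx, \, x \bmod C_*)$, which is
injective because $C_*$ is torsion-free.
\end{proof}

The radical is tied to linearity by the following known result.

\begin{theorem}[{\cite[Theorem 1.1]{Gi22}}]\label{thm_linear}
A reductive $S$-group scheme of constant type is linear if and only if some finite
\'etale cover of $S$ splits its radical torus.
\end{theorem}

\subsection{The torsor \texorpdfstring{$E_\sharp$}{E}}
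This subsection serves only for condition (ii) of Theorem \ref{thm_connected}.
Assume that $S$ is connected, so that $G$ is a form of a Chevalley $\ZZ$-group
scheme $G_0$. The group scheme $\Aut(G_0)$ acts on the constant group
$\Pi=\pi_1(G_0)$. Its subgroup $G_0^{ad}$ has connected fibres and so acts
trivially. Thus the action factors through the constant group $E_0$ of outer
automorphisms. Following \cite{Gi26}, we write $E_{0,\sharp}$ for the image of
$E_0$ in $\Aut(\Pi)$ and put
$$
E_\sharp=\Isomout_\sharp(G_0,G)=\Isom(G_{0,S},G) \wedge^{\Aut(G_0)} E_{0,\sharp}.
$$

\begin{lemma}\label{lem_torsor}
A Galois cover $S'/S$ trivializes the torsor $E_\sharp$ if and only if it splits
$\pi_1(G)$.
\end{lemma}

\begin{proof}
Functoriality of $\pi_1$ gives an $E_{0,\sharp}$-equivariant map from $E_\sharp$
to the $\Aut(\Pi)$-torsor $I=\Isom(\Pi_S,\pi_1(G))$. So a point of $E_\sharp(S')$
splits $\pi_1(G)_{S'}$.

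Since $E_{0,\sharp}$ is a subgroup of $\Aut(\Pi)$, this map identifies $E_\sharp$
with the preimage in $I$ of a section $\sigma$ of $I/E_{0,\sharp}$. If $S'$ splits
$\pi_1(G)$, then over $S'$ the map $I \to I/E_{0,\sharp}$ is the constant
surjection $\Aut(\Pi) \to \Aut(\Pi)/E_{0,\sharp}$. As $S'$ is connected,
$\sigma_{S'}$ is a single coset, and any element of this coset is a point of
$E_\sharp(S')$.
\end{proof}

\section{Flasque resolutions}

\subsection{Definitions}
Let $\Gamma$ be a finite group. A $\Gamma$-lattice $N$ is a \emph{permutation}
lattice if it has a $\Gamma$-stable basis. It is \emph{coflasque} if
$H^1(\Delta,N)=0$ for every subgroup $\Delta$ of $\Gamma$.

A torus $T$ over a connected scheme $S$ is \emph{quasi-trivial} (resp.\
\emph{flasque}) if it is split by a Galois cover $S'/S$ for which $T_*(S')$ is a
permutation (resp.\ coflasque) lattice. Dually, this says that its character
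lattice is a permutation (resp.\ flasque) lattice \cite[0.8]{CT}. Over a general
base, one imposes the condition on every connected component \cite[\S 1]{CTS}.

A \emph{flasque resolution} of a reductive $S$-group scheme $G$ is a
$t$-resolution $1 \to F \to \widetilde G \to G \to 1$ with $F$ flasque and
$\corad(\widetilde G)$ quasi-trivial. Centrality is no restriction here, since a
normal torus in a reductive group scheme is central
\cite[Exp.\ IX, 5.5]{SGA3}. The next lemma is classical, see \cite[\S 0]{CTS}.

\begin{lemma}\label{lem_module}
Every finitely generated $\Gamma$-module $A$ fits in an exact sequence
$0 \to N \to P \to A \to 0$ with $P$ a permutation lattice and $N$ a coflasque
lattice.
\end{lemma}

\begin{proof}
For each subgroup $\Delta$ and each $a$ in a finite generating set of $A^\Delta$,
map $\ZZ[\Gamma/\Delta]$ to $A$ by $\gamma\Delta \mapsto \gamma a$. Let $P \to A$
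be the sum of these maps and let $N$ be its kernel. Then $P^\Delta \to A^\Delta$
is onto for every $\Delta$, including $\Delta=1$. Hence $H^1(\Delta,N)$ embeds in
$H^1(\Delta,P)$, which vanishes by Shapiro's lemma.
\end{proof}

\subsection{The fibre product construction}

\begin{proposition}\label{prop_main}
Let $G$ be a reductive group scheme over any scheme $S$. Let $F$ and $Q$ be
$S$-tori with an exact sequence
$$
0 \to F_* \to Q_* \to \pi_1(G) \to 0 .
$$
Then $G$ has a $t$-resolution $1 \to F \to \widetilde G \to G \to 1$ with
$\corad(\widetilde G) \cong Q$.
\end{proposition}

\begin{proof}
Take any $t$-resolution \eqref{eq_t}. The $S$-module
$R_* \times_{\pi_1(G)} Q_*$ is a lattice, so it is $X_*$ for an $S$-torus $X$. By
the hypothesis and \eqref{eq_pi}, its projections to $R_*$ and $Q_*$ are onto,
with kernels $0 \times F_*$ and $T_* \times 0$. We get exact sequences of tori
$$
1 \to F \to X \to R \to 1, \qquad\quad 1 \to T \xrightarrow{\ j\ } X \to Q \to 1,
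$$
and the composites $T \to X \to R$ and $T \to H \to R$ agree.

Put $H'=H \times_R X$. Its two projections give exact sequences
\begin{equation}\label{eq_two}
1 \to F \to H' \to H \to 1, \qquad\quad 1 \to DH \to H' \to X \to 1 .
\end{equation}
The first one is central because $X$ is commutative. It shows that $H'$ is smooth
and affine with connected reductive fibres. The map $t \mapsto (t,j(t))$ embeds
$T$ in $H'$ as a central torus $T'$, so
$$
\widetilde G=H'/T'
$$
is a reductive $S$-group scheme \cite[Exp.\ XXII, Corollaire 4.3.2]{SGA3}.

The two projections map $T'$ isomorphically onto $T \subset H$ and
$j(T) \subset X$. In particular $T'$ meets both kernels in \eqref{eq_two}
trivially. Since $H/T=G$ and $X/j(T)=Q$, dividing \eqref{eq_two} by $T'$ gives
exact sequences
$$
1 \to F \to \widetilde G \to G \to 1, \qquad\quad
1 \to DH \to \widetilde G \to Q \to 1 .
$$
As $Q$ is commutative and the semisimple group $DH$ is its own derived group, we
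have $D\widetilde G=DH$. Thus $D\widetilde G$ is simply connected and
$\corad(\widetilde G)=Q$.
\end{proof}

\begin{corollary}\label{cor_twist}
Let $\Gamma$ be a finite group and let $S' \to S$ be a $\Gamma$-torsor. Suppose
that $\pi_1(G)$ is the twist by $S'$ of a finitely generated $\Gamma$-module $A$.
Then $G$ has a flasque resolution in which $F$ and $\corad(\widetilde G)$ are
split by $S'$.
\end{corollary}

\begin{proof}
Twisting the sequence of Lemma \ref{lem_module} by $S'$ gives an exact sequence
$0 \to F_* \to Q_* \to \pi_1(G) \to 0$, where the tori $F$ and $Q$ are split by
$S'$. Over a connected component of $S$, a component of $S'$ is a Galois cover
whose group is a subgroup of $\Gamma$. The properties of $N$ and $P$ pass to
subgroups, so $F$ is flasque and $Q$ is quasi-trivial. Now apply Proposition
\ref{prop_main}.
\end{proof}

\subsection{The connected case}

\begin{theorem}[{Gille \cite[Theorem 3.4]{Gi26}}]\label{thm_connected}
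Let $G$ be a reductive group scheme over a connected scheme $S$.

\smallskip

\noindent (1) These four properties are equivalent:

\smallskip

(i) $G$ is linear;

\smallskip

(ii) some Galois cover of $S$ trivializes $E_\sharp=\Isomout_\sharp(G_0,G)$;

\smallskip

(iii) some Galois cover of $S$ splits $\pi_1(G)$;

\smallskip

(iv) $G$ has a flasque resolution.

\smallskip

\noindent (2) For every Galois cover $S'/S$ which splits $\pi_1(G)$, there is a
flasque resolution $1 \to F \to \widetilde G \to G \to 1$ such that $S'$ splits
both $F$ and $\corad(\widetilde G)$.
\end{theorem}

\begin{proof}
(2) By Galois descent, $\pi_1(G)$ is the twist by $S'$ of the $\Gal(S'/S)$-module
$\pi_1(G)(S')$. So Corollary \ref{cor_twist} applies.

\smallskip

\noindent (1) $(iii) \Longrightarrow (iv)$. This follows from (2).

\smallskip

\noindent $(iv) \Longrightarrow (iii)$. Applied to a flasque resolution,
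\eqref{eq_pi} presents $\pi_1(G)$ as a quotient of the isotrivial lattice
$\corad(\widetilde G)_*$. We conclude by Lemma \ref{lem_iso}.(2).

\smallskip

\noindent $(ii) \Longleftrightarrow (iii)$. This is Lemma \ref{lem_torsor}.

\smallskip

\noindent $(i) \Longleftrightarrow (iii)$. Since $S$ is connected, the type of $G$
and the order of $\Phi$ are constant. Lemma \ref{lem_radical} gives embeddings
$C_* \hookrightarrow \pi_1(G) \hookrightarrow C_* \times \Phi$. By Lemma
\ref{lem_iso}.(2), $\pi_1(G)$ is isotrivial if and only if $C_*$ is. By Theorem
\ref{thm_linear}, this means that $G$ is linear.
\end{proof}

When $S$ is the spectrum of a field, part (2) is the positive answer to
Colliot-Th\'el\`ene's question. Working on each component, one also gets
$(i) \Longleftrightarrow (iv)$ for every scheme whose connected components are
open.

\subsection{The case of an arbitrary scheme}

\begin{theorem}\label{thm_general}
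A linear reductive group scheme $G$ over any scheme $S$ has a flasque resolution.
\end{theorem}

\begin{proof}
It is enough to work on each member of a partition of $S$ into open subschemes.
We may therefore assume that $G$ and the finite module $\Phi$ of Lemma
\ref{lem_radical} have constant type. By Theorem \ref{thm_linear}, the module
$C_* \times \Phi$ becomes constant, say with value $B$, on a finite \'etale cover
$f\colon S_1 \to S$. We may assume that $f$ has constant degree $d$. Lemma
\ref{lem_radical} gives embeddings
$$
\pi_1(G) \hookrightarrow C_* \times \Phi \hookrightarrow f_*(B_{S_1}) .
$$
Let $\Gamma$ be the symmetric group on $d$ letters. The last module is the twist
of the $\Gamma$-module $B^d$ by the $\Gamma$-torsor
$S'=\Isom(\{1,\dots,d\}_S,S_1)$.

Thus the stalk of $\pi_1(G)_{S'}$ at $x \in S'$ is a subgroup $A_x$ of $B^d$. The
function $x \mapsto A_x$ is $\Gamma$-equivariant, and it is locally constant by
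Lemma \ref{lem_iso}.(1). Let $A$ be one of its values, with stabilizer
$\Gamma_A \subset \Gamma$. The open subscheme $S'_A=\{x \mid A_x=A\}$ of $S'$ is a
$\Gamma_A$-torsor over its image $S_A \subset S$, and $\pi_1(G)_{S_A}$ is the
twist of $A$ by $S'_A$. As $A$ runs through representatives of the
$\Gamma$-orbits of values, the open subschemes $S_A$ partition $S$. Corollary
\ref{cor_twist} applies on each of them.
\end{proof}

\end{document}
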